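\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{thmA}{Theorem A}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Non-simple blow-up for $Q$-curvature]{Sharp criteria for non-simple blow-up at quantized singular sources of the $Q$-curvature equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study bubbling solutions of $(-\Delta)^{n/2}u=|x|^{nN}he^{nu}$ in dimension $n\ge3$, where $N$ is a positive integer. We first show that a sequence violating the spherical Harnack inequality splits into $N+1$ bubbles, whose positions are critical for the logarithmic energy on a small sphere. Then we derive a balance law between this configuration and a tensor $S$ built from two derivatives of $h$ at the source. Conversely, we construct such solutions for a fixed coefficient without any symmetry. The vanishing theorems of the planar theory are thus replaced by a sign condition on the eigenvalues of $S$. We determine this condition, up to the case of equality, for $N\le3$ and for $N+1>11n/3$. Its sign is opposite in the two ranges.
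\end{abstract}

\maketitle

\begin{center}
{\it AMS subject classification:} 35B44, 35J30, 53C18.
\end{center}

\tableofcontents

\section{Introduction}

Prescribing the curvature of a conformal metric with conical points is a classical problem on surfaces, see Troyanov \cite{Tr}. In dimension $n$ the part of the Gauss curvature is played by the $Q$-curvature of order $n$. The metric $|x|^{2\gamma}e^{2u}|dx|^2$ has $Q$-curvature $h$ away from its conical point when
\[
(-\Delta)^{n/2}u=|x|^{n\gamma}h\,e^{nu}.
\]
Existence results for such equations depend on an understanding of their bubbling solutions. We refer to \cite{DM,DR,Mal,Mar} for the regular case, to \cite{AWZ,JSY} for manifolds with conical points, and to \cite{HMM,LLWY} for entire solutions.

A bubbling sequence is called \emph{simple} at the source if $u+(1+\gamma)\log|x|$ stays bounded from above. This bound is known as the spherical Harnack inequality. In the plane, Kuo--Lin \cite{KL} and Bartolucci--Tarantello \cite{BT} found that it can fail only when $\gamma$ is a positive integer, and that the bubbles then form a regular polygon. Wei and Zhang \cite{WZ1,WZ2,WZ3} obtained vanishing theorems for the first derivatives and the Laplacian of the coefficient at such a source. Constructions and further criteria were given by D'Aprile, Wei and Zhang \cite{DWZ1,DWZ2,DWZ3}. This theory relies on the explicit entire solutions of Prajapat and Tarantello \cite{PT}.

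No such family is available when $n\ge3$. Ahmedou, Wu and Zhang \cite{AWZ} proved that on four-manifolds the blow-up is simple whenever $\gamma$ is not a positive integer. For integer $\gamma$ it has remained open, as far as we know, which clusters of bubbles can form, for which coefficients they do form, and whether the vanishing theorems have a counterpart. These are the questions treated in this paper.

Throughout, $n\ge3$, $N$ is a positive integer, $L=N+1$ and $\Lambda=(n-1)!\,|\Sp^n|$. We consider continuous solutions on $\overline B_1$ of the equation in its integral form
\begin{equation}\label{main}
u_k(x)=\frac2\Lambda\int_{B_1}\log\frac1{|x-y|}\,|y|^{nN}h_k(y)e^{nu_k(y)}\,dy+c_k ,
\end{equation}
where the $c_k$ are constants. We put
\[
\rho_k=\Lambda^{-1}|x|^{nN}h_ke^{nu_k},\qquad M_k=\int_{B_1}\rho_k,
\]
and we assume
\begin{equation}\label{H}
h_k\to h>0\ \text{ in }C^3(\overline B_1),\qquad M_k\le C,\qquad \sup_{B_1\setminus B_r}u_k\le C(r)\ \text{ for all }r>0 .
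\end{equation}
A term $\varphi_k$ that converges in $C^3$ may be added to the right side of \eqref{main}. It is removed by passing to $u_k-\varphi_k$ and $h_ke^{n\varphi_k}$. By Green's formula, this covers bubbling solutions on closed locally conformally flat manifolds of even dimension on which the kernel of the critical GJMS operator consists of the constants. The sequence is \emph{non-simple} if
\begin{equation}\label{nonsimple}
\max_{\overline B_1}\big(u_k(x)+L\log|x|\big)\to+\infty .
\end{equation}

We call $\theta=(\theta_1,\dots,\theta_L)$ a \emph{balanced configuration} if the $\theta_i$ are distinct points of $\Sp^{n-1}$ and
\begin{equation}\label{bal}
\sum_{j\ne i}\frac{\theta_i-\theta_j}{|\theta_i-\theta_j|^2}=\frac N2\,\theta_i,\qquad i=1,\dots,L .
\end{equation}
Equivalently, $\theta$ is a critical point of $E(\theta)=\sum_{i<j}\log|\theta_i-\theta_j|$ on $(\Sp^{n-1})^L$. The maximizers of $E$ are the Fekete points, which for $n=3$ are the subject of Smale's seventh problem \cite{Sm}. We say that $\theta$ is \emph{non-degenerate} if the kernel of the Hessian of $E$ consists only of infinitesimal rotations. We attach to $\theta$ the quantities
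\begin{gather*}
\mu_i=\prod_{j\neq i}|\theta_i-\theta_j|^{-2},\qquad A_i=\sum_{j\ne i}|\theta_i-\theta_j|^{-2}-\frac N2,\\
\cA(\theta)=\sum_i\mu_i^2A_i,\qquad T(\theta)=\sum_i\theta_i\otimes\theta_i .
\end{gather*}
The coefficient enters through the symmetric matrix
\begin{equation}\label{S}
S=\nabla^2\log h(0)+\frac1{nN}\big(2\,a\otimes a-|a|^2I\big),\qquad a=\nabla\log h(0).
\end{equation}
Up to a positive factor, $S$ is the Schouten tensor of the metric $h^{-4/(nN)}|dx|^2$ at the source. Finally,
\[
V(y)=c_n(1+|y|^2)^{-n},\qquad c_n=2^n/|\Sp^n|,
\]
is the standard bubble of mass one. Our first result describes all non-simple sequences.

\begin{thm}[Profile]\label{thm1}
Suppose that \eqref{main}--\eqref{nonsimple} hold. Along a subsequence, $M_k\to N+1$, and there are $\delta_k\to0$, $\lambda_k=o(\delta_k)$, a balanced configuration $\theta$ and points $x_{i,k}=\delta_k(\theta_i+o(1))$ such that
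\[
(\mu_i\lambda_k)^n\rho_k(x_{i,k}+\mu_i\lambda_ky)\to V(y)\quad\text{locally uniformly in }\R^n,\quad i=1,\dots,L.
\]
\end{thm}

The next theorem computes the defect of mass in two ways.

\begin{thm}[Balance law]\label{thm2}
In the situation of Theorem \ref{thm1}, with $T=T(\theta)$,
\begin{equation}\label{law}
M_k-L=-2\,\frac{\lambda_k^2}{\delta_k^2}\big(\cA(\theta)+o(1)\big)=\frac{\delta_k^2}{nL}\big(\tr(ST)+o(1)\big).
\end{equation}
In particular $\cA(\theta)\tr(ST)\le0$. Moreover $ST=TS$.
\end{thm}

The sign condition is essentially the only obstruction.

\begin{thm}[Existence]\label{thm3}
Let $h\ge0$ be a bounded measurable function on $\R^n$ which is positive and $C^3$ near $0$. Suppose that $\theta$ is a non-degenerate balanced configuration with $\cA(\theta)\tr(ST(\theta))<0$. Then the equation
\[
u(x)=\frac2\Lambda\int_{\R^n}\log\frac1{|x-y|}\,|y|^{nN}h(y)e^{nu(y)}\,dy+c
\]
has a sequence of solutions $(u_k,c_k)$ with bounded mass that blows up only at the origin and satisfies \eqref{nonsimple}. Its limiting configuration is a rotation of $\theta$.
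\end{thm}

Extending $h$ by zero outside $B_1$, we obtain solutions of \eqref{main}--\eqref{nonsimple} with $h_k=h$. When such solutions exist we say that non-simple blow-up \emph{occurs}. We say that it is \emph{excluded} if every sequence with \eqref{main} and \eqref{H} satisfies the spherical Harnack inequality. Although balanced configurations are far from being classified, we can make the criterion explicit.

\begin{thm}[Sharp criteria]\label{thm4}
Let $h>0$ belong to $C^3(\overline B_1)$, and let $s_1\le\dots\le s_n$ be the eigenvalues of $S$.
\begin{itemize}
\item[(i)] If $N=1$, non-simple blow-up occurs when $s_n>0$ and is excluded when $s_n<0$.
\item[(ii)] If $N=2$ or $3$, it occurs when $s_{n-1}+s_n>0$ and is excluded when $s_{n-1}+s_n<0$.
\item[(iii)] If $N\ge5$, it occurs when $s_1+s_2<0$. If $N+1>11n/3$, it is excluded when $s_1+s_2>0$.
\item[(iv)] If $4\le N\le n$, it occurs when the sum of the $N$ largest eigenvalues is positive. If $5\le N\le n$, it occurs whenever $S\neq0$.
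\end{itemize}
\end{thm}

Thus neither $\nabla h(0)$ nor $\Delta\log h(0)$ has to vanish at a non-simple blow-up point when $n\ge3$. For $n\ge4$, the local spherical Harnack inequality fails at every positive integer $N$ for an open set of coefficients. The difference with the plane comes from the identity $\Delta\log|x|=(n-2)|x|^{-2}$. Each bubble feels the Laplacian of the field created by the source and by the other bubbles, and this produces the term $\cA(\theta)$ in \eqref{law}.

\begin{rem}
Three questions are not settled here. The first is the case of equality in Theorem \ref{thm4}. The second is an explicit necessary and sufficient condition for $N=4$ and for $n<N\le 11n/3-1$. In those cases Theorems \ref{thm2} and \ref{thm3} still apply, but we do not know all the signs that $\cA$ can take. The third is the case of a background that is not locally conformally flat, where we expect the Weyl tensor to enter \eqref{law}.
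\end{rem}

Let us describe the proofs. The number of bubbles is found by comparing the Pohozaev identity around each of them with the identity around the whole cluster, as in \cite{AWZ} and in the planar works \cite{BT,KL}. We then carry both identities to second order. The local expansion is of the type found by Chen--Lin \cite{CL} and Lin--Wei \cite{LW}. Since $V$ has finite second moments for $n\geq 3$, it needs no linearization. In the global identity we add a special conformal field that cancels the unknown centre of mass, and this is how $S$ appears. The construction is a finite dimensional reduction in the spirit of \cite{dKM,EGP,CMM}. The reduced energy is degenerate at leading order, and we read its gradient from the same two identities.

The paper is arranged as follows. Section \ref{s2} collects preliminary facts. In Section \ref{s3} we locate the bubbles and prove pointwise bounds. Section \ref{s4} contains the expansions and the proofs of Theorems \ref{thm1} and \ref{thm2}. Theorem \ref{thm3} is proved in Section \ref{s5}. In Section \ref{s6} we study balanced configurations and deduce Theorem \ref{thm4}.

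\section{Preliminaries}\label{s2}

For a density $\rho$ we write
\[
U[\rho](x)=2n\int_{\R^n}\log\frac1{|x-y|}\,\rho(y)\,dy .
\]
Extend $\rho_k$ by zero. Then \eqref{main} reads
\begin{equation}\label{eqrho}
\rho_k=\varepsilon_kK_k\,e^{U[\rho_k]},\qquad K_k=|x|^{nN}h_k\mathbf 1_{B_1},
\end{equation}
for some constants $\varepsilon_k>0$. Under stereographic projection $V\,dy$ is the normalized measure of $\Sp^n$, and
\begin{equation}\label{V}
\int V=1,\qquad U[V]=-n\log(1+|y|^2),\qquad \int y\otimes y\,V=\frac{I}{n-2}.
\end{equation}
We use the following classification, due to Xu \cite{Xu} in this form. See also \cite{Lin,WX}.

\begin{thmA}
Let $\rho>0$ be continuous and integrable on $\R^n$, and suppose that $\log\frac{\rho(x)}{\rho(0)}=2n\int\log\frac{|y|}{|x-y|}\rho(y)\,dy$. Then $\rho(x)=\sigma^{-n}V((x-p)/\sigma)$ for some $\sigma>0$ and $p\in\R^n$.
\end{thmA}

\begin{lem}[Pohozaev identity]\label{poh}
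Let $\rho=Ke^{U[\rho]}$ be bounded, with $\int\log(2+|x|)\rho<\infty$. If $X$ is a compactly supported $C^1$ vector field and $K$ is $C^1$ near its support, then
\begin{equation}\label{P}
\int(\dv X+X\cdot\nabla\log K)\,\rho=n\iint\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}\,\rho(x)\rho(y).
\end{equation}
\end{lem}

\begin{proof}
The potential $U[\rho]$ is $C^1$, and $\int\dv(\rho X)=0$. So the left side equals $-\int X\cdot\nabla U[\rho]\,\rho$. Symmetrizing in $x$ and $y$ gives \eqref{P}.
\end{proof}

The kernel in \eqref{P} is bounded by the Lipschitz constant of $X$. The next lemma is a version of the Brezis--Merle estimate \cite{BM}.

\begin{lem}\label{small}
Assume \eqref{H} and \eqref{eqrho}, and let $\eta>0$. If $x_0\in\overline B_1$, $r\le1$ and $\mathfrak m:=\int_{B(x_0,2r)}\rho_k\le\frac12-\eta$, then $\rho_k\le C_\eta\,\mathfrak m\,r^{-n}$ in $B(x_0,r/2)$.
\end{lem}

\begin{proof}
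On $B(x_0,r)$ set $w(x)=2n\int_{B(x_0,2r)}\log\frac{3r}{|x-y|}\rho_k(y)\,dy\ge0$. The function $U[\rho_k]-w$ has gradient $O(1/r)$ there, so $\rho_k$ is comparable to a constant multiple of $K_ke^w$. Also
\[
\sup_{B(x_0,r)}K_k\le Cr^{-n}\int_{B(x_0,r)}K_k .
\]
Since $w\ge0$, it follows that $\rho_k\le C\mathfrak m r^{-n}e^w$ in $B(x_0,r)$. Choose $q>1$ with $q(1-2\eta)<1$. Jensen's inequality gives $\int_{B(x_0,r)}e^{qw}\le Cr^n$. By H\"older's inequality $w\le C$ in $B(x_0,r/2)$, and the lemma follows.
\end{proof}

\section{Blow-up analysis near the singular source}\label{s3}

In this section we assume \eqref{main}--\eqref{nonsimple} and pass to subsequences freely. There are points $x_k\to0$ with $|x_k|^n\rho_k(x_k)\to\infty$. Put $\delta=\delta_k=|x_k|$ and $\tilde\rho_k(x)=\delta^n\rho_k(\delta x)$. For suitable constants $b_k>0$ we have, in $B_{1/\delta}$,
\begin{equation}\label{scaled}
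\tilde\rho_k=b_k|x|^{nN}h_k(\delta x)\,e^{w_k},\qquad w_k(x)=2n\int\log\frac{1+|y|}{|x-y|}\,\tilde\rho_k(y)\,dy .
\end{equation}
Note that $w_k\ge-C\log(1+|x|)$.

\begin{prop}\label{atoms}
There is a balanced configuration $\theta$ such that $\tilde\rho_k$ converges to the sum of the unit masses at the $\theta_i$. Away from these points $\tilde\rho_k\to0$ locally uniformly. Moreover $M_k\to L$.
\end{prop}

\begin{proof}
\textbf{Step 1: the limit is atomic.} Let $\nu$ be the vague limit of $\tilde\rho_k$, and let $p=\lim x_k/\delta$. By Lemma \ref{small}, $\nu(\{p\})\ge\frac12$. Hence
\[
\liminf e^{w_k(x)}\ge c|x-p|^{-n}\quad\text{for }x\neq p\text{ near }p .
\]
The right side is not integrable and the masses are bounded. So Fatou's lemma gives $b_k\to0$.

Near a point where $\nu$ has mass less than $\frac12$, Jensen's inequality bounds $e^{w_k}$ in $L^1$. Thus $\tilde\rho_k\to0$ there in $L^1$, and then uniformly by Lemma \ref{small}. Therefore $\nu$ is a finite sum of atoms. We denote its mass at $q$ by $\nu_q$.

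\textbf{Step 2: the masses.} We pass to the limit in \eqref{P} for fields that are affine near every atom. The kernel tends to zero when one variable tends to infinity, so mass escaping to infinity does not contribute.

A field equal to $x-q$ near $q$ and to zero near the other atoms gives $\nu_q=\nu_q^2$ if $q\ne0$, and $L\nu_0=\nu_0^2$ if $q=0$. A field equal to $x$ on a ball containing all the atoms gives $L\,\nu(\R^n)=\nu(\R^n)^2$. So the total mass is $L$. Since $\nu_p=1$, we have $\nu_0<L$, and hence $\nu_0=0$. Thus $\nu$ consists of $L$ unit masses at points $\theta_1,\dots,\theta_L\neq0$.

\textbf{Step 3: the positions.} A field that is constant near $\theta_i$ and zero near the other atoms gives
\[
\sum_{j\ne i}\frac{\theta_i-\theta_j}{|\theta_i-\theta_j|^2}=\frac N2\frac{\theta_i}{|\theta_i|^2}.
\]
Taking the scalar product with $\theta_i$, we get
\[
\sum_{j\neq i}\frac{|\theta_i|^2-|\theta_j|^2}{|\theta_i-\theta_j|^{2}}=0 .
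\]
Choosing $i$ with $|\theta_i|$ maximal shows that all the $|\theta_j|$ are equal. One of the points is $p$, so they lie on $\Sp^{n-1}$ and \eqref{bal} holds.

\textbf{Step 4: the total mass.} Write $\rho_k$ itself in the form \eqref{scaled}, with $\delta$ replaced by $1$. Its limit has mass at least $L$ at the origin, and $|x|^{nN-2nL}$ is not integrable there. As in Step 1, the constant in front tends to zero. By \eqref{H} the exponent is bounded away from the origin, so $\rho_k\to0$ uniformly there. Now \eqref{P}, with $X=x$ near $0$, shows that $M=\lim M_k$ satisfies $LM=M^2$.
\end{proof}

Fix $r_0>0$ so small that the balls $B(\theta_i,8r_0)$ are disjoint and lie in $B_2\setminus B_{1/2}$. Put $D_i=B(\theta_i,r_0)$. Let $z_i$ be a maximum point of $\tilde\rho_k$ in $\overline D_i$, and define $\sigma_i$ by $\tilde\rho_k(z_i)=c_n\sigma_i^{-n}$. Then $z_i\to\theta_i$ and $\sigma_i\to0$. Let $\underline\sigma=\min_i\sigma_i$.

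\begin{prop}\label{pointwise}
We have $\sigma_i^n\tilde\rho_k(z_i+\sigma_iy)\to V(y)$ locally uniformly, and
\begin{align}
\tilde\rho_k(x)&\le C\sigma_i^{-n}\big(1+|x-z_i|/\sigma_i\big)^{-2n+\frac14}&&\text{in }\overline D_i,\label{in}\\
\tilde\rho_k(x)&\le C\underline\sigma^{5/2}(1+|x|)^{-n-4}&&\text{outside }\textstyle\bigcup_iD_i.\label{out}
\end{align}
\end{prop}

\begin{proof}
The rescaled densities $V_k(y)=\sigma_i^n\tilde\rho_k(z_i+\sigma_iy)$ are at most $c_n$ on larger and larger balls. They satisfy
\[
\log\frac{V_k(y)}{c_n}=2n\int\log\frac{|y'|}{|y-y'|}V_k(y')\,dy'+o(1).
\]
For bounded $y$, the region $|y'|>R$ contributes $O(1/R)$. So the $V_k$ are locally equicontinuous, and their limit is $V$ by Theorem A.

Let $\eta=1/(8n)$. The mass near $\theta_i$ tends to $1$. Hence for $R_0$ large, $B(z_i,R_0\sigma_i)$ has mass at least $1-\eta$, and the rest of $B(\theta_i,4r_0)$ has mass at most $2\eta$. By Lemma \ref{small},
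\[
|y-z_i|^n\tilde\rho_k(y)\le C\quad\text{for }y\in B(\theta_i,2r_0),\ |y-z_i|\ge2R_0\sigma_i .
\]
Let $x\in\overline D_i$ with $R=|x-z_i|\ge4R_0\sigma_i$. Then
\[
\log\frac{\tilde\rho_k(x)}{\tilde\rho_k(z_i)}=2n\int\log\frac{|z_i-y|}{|x-y|}\,\tilde\rho_k(y)\,dy+O(1).
\]
On $B(z_i,R_0\sigma_i)$ the logarithm is at most $\log(2R_0\sigma_i/R)<0$. On $B(x,R/2)$ we have $\tilde\rho_k\le CR^{-n}$, so this ball contributes at most $C$. Elsewhere the logarithm is at most $\log3$. Thus $\tilde\rho_k(x)\le C\sigma_i^{-n}(\sigma_i/R)^{2n(1-\eta)}$, which gives \eqref{in}.

The mass outside $B_2$ tends to zero, so Lemma \ref{small} gives $|y|^n\tilde\rho_k(y)\le C$ for $|y|\ge3$. We split the integral defining $w_k(x)$ into $B_2$, $B(x,|x|/2)$ and the rest when $x$ is large, and use Proposition \ref{atoms} when $x$ is bounded. This gives
\[
w_k(x)\le-2n(L-\eta)\log(1+|x|)+C\quad\text{outside }\textstyle\bigcup_iD_i .
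\]
By \eqref{scaled} and \eqref{in} at a point of $\partial D_i$, we have $b_k\le C\sigma_i^{n-1/4}$ for every $i$. Since $n-\frac14\ge\frac52$ and $nN+2n-\frac14\ge n+4$, the bound \eqref{out} follows.
\end{proof}

\section{Mass expansions and the balance law}\label{s4}

In this section we expand the Pohozaev identities. We allow an additional weight, which will be a Lagrange multiplier in Section \ref{s5}. The index $k$ is mostly omitted.

Let $\delta\to0$. Let $h_k\ge0$ be uniformly bounded on $\R^n$ and converge in $C^3$ near $0$ to $h$, with $h(0)>0$. Let $\xi=(\xi_1,\dots,\xi_L)\to t\theta$, where $t>0$ and $\theta$ is balanced. Let $D_i$ be balls of a small fixed radius $r_0$ whose centres tend to $t\theta_i$. Fix a smooth radial function $\chi$, equal to $1$ on $B_{2r_0}$ and supported in $B_{3r_0}$, and put
\[
\Psi_i(x)=\chi(x-\xi_i)\,(x-\xi_i).
\]
We consider solutions of
\begin{equation}\label{gen}
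\rho=b\,|x|^{nN}h_k(\delta x)\exp\Big(U[\rho]+\sum_if_i\cdot\Psi_i\Big),\qquad f_i\in\R^n,\quad f_i\to0,
\end{equation}
such that, for some $\sigma_i\to0$, the following hold.
\begin{itemize}
\item[(a)] $\sigma_i^n\rho(\xi_i+\sigma_iy)\to V$ locally uniformly, and \eqref{in} holds for $\rho$ with $\xi_i$ in place of $z_i$.
\item[(b)] The bound \eqref{out} holds for $\rho$.
\item[(c)] $\int_{D_i}(x-\xi_i)\rho=O(\sigma_i^{5/2})$.
\end{itemize}
Put $\rho_i=\rho\mathbf 1_{D_i}$, $m_i=\int\rho_i$ and $M=\int\rho$. Then $m_i\to1$ and $M=\sum m_i+O(\underline\sigma^{5/2})$. Define
\[
W(\xi)=\sum_{i<j}\log|\xi_i-\xi_j|-\frac N2\sum_i\log|\xi_i| .
\]

\begin{prop}[Local identities]\label{local}
For every $i$,
\begin{align}
m_i-1&=-2t^{-2}\sigma_i^2\,(A_i+o(1)),\label{mi}\\
m_if_i&=2n\nabla_{\xi_i}W(\xi)+O\big(\delta+\max_j\sigma_j\big).\label{fi}
\end{align}
\end{prop}

\begin{proof}
On $D_i$ let
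\[
\Phi_i=nN\log|x|+\log h_k(\delta x)+f_i\cdot(x-\xi_i)+\sum_{j\ne i}U[\rho_j].
\]
This function is bounded in $C^3$. Apply \eqref{P} with $X=x-\xi_i$, cut off just outside $D_i$. All the integrands are bounded, so by (b) the mass outside the balls $D_j$ contributes $O(\underline\sigma^{5/2})$. We obtain
\[
n\,m_i(m_i-1)=\int(x-\xi_i)\cdot\nabla\Phi_i\,\rho_i+O(\underline\sigma^{5/2}).
\]
Expand $\nabla\Phi_i$ at $\xi_i$. The first order term is $O(\sigma_i^{5/2})$ by (c). By (a) we have $\int|x-\xi_i|^3\rho_i=O(\sigma_i^{11/4})$. Since $n\ge3$, dominated convergence and \eqref{V} give
\[
\sigma_i^{-2}\int(x-\xi_i)\otimes(x-\xi_i)\,\rho_i\to\frac I{n-2}.
\]
Hence $nm_i(m_i-1)=\frac{\sigma_i^2}{n-2}(\Delta\Phi_i(\xi_i)+o(1))$. Finally,
\[
\Delta\Phi_i(\xi_i)\to n(n-2)\,t^{-2}\Big(N-2\sum_{j\ne i}|\theta_i-\theta_j|^{-2}\Big)=-2n(n-2)\,t^{-2}A_i .
\]
This proves \eqref{mi}.

A constant field, cut off in the same way, gives $\int\nabla\Phi_i\,\rho_i=O(\underline\sigma^{5/2})$. By \eqref{mi} and $\int|x-\xi_j|\rho_j=O(\sigma_j)$, we have on $D_i$
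\[
\nabla\Phi_i(x)=f_i-2n\nabla_{\xi_i}W(\xi)+O\big(\delta+|x-\xi_i|+\max_j\sigma_j\big).
\]
Integrating against $\rho_i$ yields \eqref{fi}.
\end{proof}

Next let $J=\alpha I+\Omega$, where $\alpha\in\R$ and the skew matrix $\Omega$ range in a bounded set. Put $a_k=\nabla\log h_k(0)$ and
\begin{equation}\label{XJ}
X_J(x)=Jx+\delta\big(2(e\cdot x)x-|x|^2e\big),\qquad e=\frac{J^{T}a_k}{n(2M-N-2)} .
\end{equation}
Note that $2M-N-2\to N$.

\begin{prop}[Global identity]\label{global}
With $T=T(\theta)$,
\begin{equation}\label{star}
\sum_i\int X_J\cdot\nabla(f_i\cdot\Psi_i)\,\rho=n\alpha M(M-L)-\delta^2t^2\tr(SJT)+o(\delta^2).
\end{equation}
\end{prop}

\begin{proof}
For $X=X_J$ a direct computation gives
\begin{gather*}
\dv X=n\alpha+2n\delta\,e\cdot x,\qquad \frac{X\cdot x}{|x|^2}=\alpha+\delta\,e\cdot x,\\
\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}=\alpha+\delta\,e\cdot(x+y).
\end{gather*}
Cut $X$ off between $|x|=r_1/\delta$ and $|x|=2r_1/\delta$, with $r_1$ small and fixed. The resulting field has bounded Lipschitz constant. By (b), the mass outside $D=B_{r_1/\delta}$ is $O(\delta^4)$. Let $\mathbf c=\int_Dx\rho$. By \eqref{P}, the left side of \eqref{star} equals
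\[
n\alpha M(M-L)+n\delta(2M-N-2)\,e\cdot\mathbf c-\int_DX\cdot\nabla\big[\log h_k(\delta x)\big]\rho+O(\delta^4).
\]

In $D$ we have $|X|\le C|x|$ and
\[
\nabla\big[\log h_k(\delta x)\big]=\delta a_k+\delta^2\nabla^2\log h_k(0)\,x+O(\delta^3|x|^2).
\]
Moreover $\int|x|^3\rho\le C$ and $\int_D x\otimes x\,\rho\to t^2T$. So the last integral is
\[
\delta\,J^Ta_k\cdot\mathbf c+\delta^2t^2\Big(\tr\big(\nabla^2\log h(0)JT\big)+2\,e\cdot Ta-L\,e\cdot a\Big)+o(\delta^2).
\]
By the choice of $e$, the two terms containing $\mathbf c$ cancel. Since $e=J^Ta/(nN)+o(1)$ and $\tr(JT)=\alpha L$, the bracket equals $\tr(SJT)+o(1)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorems \ref{thm1} and \ref{thm2}}]
Let $\xi_i$ be the centre of mass of $\tilde\rho_k$ on $D_i$. By Proposition \ref{pointwise} and dominated convergence, $\xi_i-z_i=o(\sigma_i)$. So (a), (b) and (c) hold for $\rho=\tilde\rho_k$, with $t=1$ and $f_i=0$.

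By \eqref{in}, \eqref{out} and $U[V](0)=0$,
\[
\frac{w_k(z_i)}{2n}=L\log2-m_i\log\sigma_i-\sum_{j\ne i}\log|\theta_i-\theta_j|+o(1).
\]
By \eqref{mi}, $(m_i-1)\log\sigma_i\to0$. Evaluating \eqref{scaled} at $z_i$, we see that $\sigma_i=\sigma(\mu_i+o(1))$ for some $\sigma=\sigma_k\to0$ independent of $i$. Theorem \ref{thm1} follows, with $\lambda_k=\delta_k\sigma_k$ and $x_{i,k}=\delta_kz_i$.

Summing \eqref{mi} over $i$ gives the first equality in \eqref{law}. The second is \eqref{star} with $J=I$. Finally, \eqref{star} with $J=\Omega$ gives $\tr(S\Omega T)=0$ for every skew matrix $\Omega$. This means that $TS$ is symmetric, so $ST=TS$.
\end{proof}

\section{Construction of non-simple solutions}\label{s5}

In this section we prove Theorem \ref{thm3}. We may assume $h(0)=1$. Put $K(x)=|x|^{nN}h(\delta x)$. It is enough to solve
\begin{equation}\label{Pdelta}
\rho=c_n\delta^nKe^{U[\rho]}\quad\text{in }\R^n
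\end{equation}
for small $\delta$. Indeed $\check\rho(x)=\delta^{-n}\rho(x/\delta)$ then satisfies $\check\rho=\varepsilon|x|^{nN}he^{U[\check\rho]}$ with $\varepsilon=c_n\delta^{2nM-nN}$, and $nu=U[\check\rho]+\log(\Lambda\varepsilon)$ defines the required solution.

Let $\mathcal O=SO(n)\theta$, and let $0<t_1<t_2$ be constants to be chosen later. We consider all $\xi$ at distance $O(\delta^{1/2})$ from $\{t\vartheta:t_1\le t\le t_2,\ \vartheta\in\mathcal O\}$. On this set $W$ is critical, so $\nabla W(\xi)=O(\delta^{1/2})$. We take $r_0$ small and put $D_i=B(\xi_i,r_0)$ and
\begin{equation}\label{sigma}
\sigma_i=\delta\,K(\xi_i)^{1/n}\prod_{j\ne i}|\xi_i-\xi_j|^{-2}=\delta\,t^{-N}(\mu_i+o(1)).
\end{equation}

\subsection{The constrained problem}

\begin{prop}\label{reduction}
For small $\delta$ there is a $C^1$ family $(\rho_\xi,f_\xi)$ of solutions of
\begin{equation}\label{constr}
\rho=c_n\delta^nK\exp\Big(U[\rho]+\sum_if_i\cdot\Psi_i\Big),\qquad\int\Psi_i\,\rho=0\quad(1\le i\le L).
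\end{equation}
It satisfies $f_\xi\to0$ and conditions {\rm(a), (b), (c)} of Section \ref{s4}, uniformly in $\xi$.
\end{prop}

\begin{proof}
\textbf{Step 1: the equations.} We identify $y\in\R^n$ with
\[
\omega=\frac{(2y,|y|^2-1)}{1+|y|^2}\in\Sp^n,
\]
so that $V\,dy=d\omega$ and $y=\infty$ is the north pole. Let
\[
\mathcal Gg(\omega)=2n\int\log\frac1{|\omega-\omega'|}\,g(\omega')\,d\omega',\qquad \mathcal Tg=\mathcal Gg-\mathcal Gg(\infty).
\]
On spherical harmonics of degree $l\ge1$, the operator $\mathcal G$ has the eigenvalue $n!\,\Gamma(l)/\Gamma(l+n)$, see \cite{Be}. This equals $1$ only for $l=1$. The formula for the chordal distance gives
\begin{equation}\label{UT}
U[gV]=\mathcal Tg-n\Big(\int gV\Big)\log(1+|y|^2).
\end{equation}
Put $\|g\|_*=\sup(1+|y|)^{-3/2}|g|$. Since $n\ge3$, this norm controls $\int(1+|y|)|g|V$ and $\|g\|_{L^{3/2}(\Sp^n)}$. By H\"older's inequality it also controls $\|\mathcal Tg\|_{C^{1/2}(\Sp^n)}$.

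Our unknown is $z=(v_i,m_i-1,\beta_i)_{1\le i\le L}$, where $v_i\in C^{1/2}(\Sp^n)$ vanishes at the north pole, $m_i\in\R$ and $\beta_i\in\R^n$. We use the sum of the natural norms and assume $\|z\|\le\delta$. With $y_j=(x-\xi_j)/\sigma_j$ and $f_j=\beta_j/\sigma_j$, set
\[
\rho=c_n\delta^nK\exp\sum_j\Big(v_j(y_j)-nm_j\log(\sigma_j^2+|x-\xi_j|^2)+f_j\cdot\Psi_j\Big).
\]
Let $Q_i$ be the set of points closer to $\xi_i$ than to the other $\xi_j$. Define $g_i$ by $\rho\mathbf 1_{Q_i}=\sigma_i^{-n}(g_iV)(y_i)$. By \eqref{UT}, $\rho$ solves \eqref{constr} provided
\[
\mathcal E(z):=\Big(m_i-\int g_iV,\ \ v_i-\mathcal Tg_i,\ \ \int\chi(\sigma_iy)\,y\,g_iV\Big)_{1\le i\le L}=0 .
\]

\textbf{Step 2: estimates.} Write $y=y_i$. Then $g_i=\Theta_ie^{\psi_i(z)}$, where
\begin{align*}
\Theta_i={}&\mathbf 1_{Q_i}\,\delta^n\sigma_i^{-n}K\prod_{j\ne i}(\sigma_j^2+|x-\xi_j|^2)^{-n},\\
\psi_i(z)={}&v_i-n(m_i-1)\log\big(\sigma_i^2(1+|y|^2)\big)+\chi(\sigma_iy)\,\beta_i\cdot y\\
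&+\sum_{j\ne i}\Big(v_j(y_j)-n(m_j-1)\log(\sigma_j^2+|x-\xi_j|^2)\Big).
\end{align*}
The function $\psi_i$ is linear in $z$. We have $\Theta_i\le C(1+|x|)^{-nN}$. By \eqref{sigma}, $\Theta_i=1+O(\delta^2)$ at $x=\xi_i$, and there
\[
\nabla_x\log\Theta_i=-2n\nabla_{\xi_i}W+O(\delta)=O(\delta^{1/2}).
\]
Hence
\[
|\Theta_i-1|\le C\min\{1,\ \delta^2+\delta^{3/2}|y|+\delta^2|y|^2\},
\]
and so $\|\Theta_i-1\|_*\le C\delta^{3/2}$. All components of $\mathcal E$ vanish when $z=0$ and $g_i=1$. Therefore $\|\mathcal E(0)\|\le C\delta^{3/2}$.

For $\|z\|\le\delta$, on $Q_i$ we have $|\psi_i|\le C+C\delta\log(2+|x|)$. On $D_i$ we have $|\psi_i|\le C\delta(|\log\delta|+|y|)$. It follows that
\begin{equation}\label{gi}
g_i\le C(1+|x|)^{1-nN},\qquad |g_i-1|\le C\big(\delta(1+|y|)\big)^{1/3}.
\end{equation}

For a variation $\dot z=(\dot v_j,\dot m_j,\dot\beta_j)_j$ put
\[
\ell_i=\dot v_i-n\dot m_i\log\big(\sigma_i^2(1+|y|^2)\big)+\dot\beta_i\cdot y-2n\sum_{j\ne i}\dot m_j\log|\xi_i-\xi_j| .
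\]
Then $|\ell_i|\le C|\log\delta|(1+|y|)\|\dot z\|$. On $Q_i$ we have $|y_j|\ge c/\delta$ for $j\ne i$, so $|\dot v_j(y_j)|\le C\delta^{1/2}\|\dot z\|$. Consequently
\[
|\psi_i(\dot z)-\ell_i|\le C\delta^{1/3}(1+|y|)^{4/3}\|\dot z\|\quad\text{on }Q_i.
\]
Together with \eqref{gi} this gives $\|Dg_i(z)\dot z-\ell_i\|_*\le C\delta^{1/3}|\log\delta|\,\|\dot z\|$. Removing the cut-off in the last component of $\mathcal E$ causes an error of at most the same size. Thus $\|D\mathcal E(z)-\mathcal L\|\le C\delta^{1/3}|\log\delta|$, where
\[
\mathcal L\dot z=\Big(\dot m_i-\int\ell_iV,\ \ \dot v_i-\mathcal T\ell_i,\ \ \int y\,\ell_iV\Big)_{1\le i\le L}.
\]

\textbf{Step 3: $\mathcal L$ is invertible and $\|\mathcal L^{-1}\|\le C|\log\delta|$.} Modulo constants, $1-\mathcal G$ is a Fredholm operator on $C^{1/2}(\Sp^n)$. Its kernel and cokernel are spanned by $\omega_1,\dots,\omega_{n+1}$. So the equation $\dot v_i-\mathcal T\ell_i=\gamma_i$ can be solved for $\dot v_i$ exactly when
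\[
\int\Big(\gamma_i-n\dot m_i\log(1+|y|^2)+\dot\beta_i\cdot y\Big)\,\omega\,d\omega=0 .
\]
We have $\int\omega_{n+1}\log(1+|y|^2)\,d\omega>0$, and $\int y_l\,\omega_l\,d\omega>0$ for $l\le n$. The mixed integrals vanish by symmetry. Hence this condition determines $\dot m_i$ and $\dot\beta_i$, with a uniform bound.

The function $\dot v_i$ is then determined, with a uniform bound, up to a combination of $\omega_1,\dots,\omega_n$ and $\omega_{n+1}-1$. The third component of $\mathcal L$ fixes the coefficients of $\omega_1,\dots,\omega_n$. The first component fixes the coefficient of $\omega_{n+1}-1$. Only in this last step is a factor $|\log\delta|$ lost.

\textbf{Step 4: conclusion.} The map $z\mapsto z-\mathcal L^{-1}\mathcal E(z)$ is a contraction of the ball $\|z\|\le\delta$. So $\mathcal E$ has a unique zero in this ball, and it satisfies $\|z\|\le C\delta^{3/2}|\log\delta|$. In particular $f_i\to0$. Conditions (a) and (b) follow from \eqref{gi}. Condition (c) follows from (b) and the constraint.

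To prove the $C^1$ dependence near a point $\xi^0$, keep $Q_j$, $y_j$, $\sigma_j$ and the logarithms in the ansatz frozen at $\xi^0$, and let only the $\Psi_j$ depend on $\xi$. The implicit function theorem gives a $C^1$ branch of solutions of \eqref{constr}. For each $\xi$, the formulas $m_i=\int g_iV$, $v_i=\mathcal Tg_i$ and $\beta_i=\sigma_if_i$, now taken in the variables attached to $\xi$, turn this solution into a zero of $\mathcal E$. That zero depends continuously on $\xi$. It therefore stays in the ball $\|z\|<\delta$, and by uniqueness the branch coincides with $(\rho_\xi,f_\xi)$.
\end{proof}

\subsection{The reduced energy}

Set
\[
F(\xi)=\int_{\{K>0\}}\Big(\log\frac{\rho_\xi}{c_n\delta^nK}-1\Big)\rho_\xi-\frac12\int U[\rho_\xi]\,\rho_\xi .
\]
By \eqref{constr}, the variation of $F$ is $\int(\sum_j f_j\cdot\Psi_j)\,d\rho_\xi$. Differentiating the constraints, we obtain
\begin{equation}\label{dF}
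\nabla_{\xi_i}F=\int\nabla(f_i\cdot\Psi_i)\,\rho_\xi=\big(m_iI+O(\delta^{5/2})\big)f_i ,
\end{equation}
where $m_i=\int_{D_i}\rho_\xi$ as in Section \ref{s4}. So every critical point of $F$ has $f=0$ and gives a solution of \eqref{Pdelta}. By \eqref{fi},
\begin{equation}\label{dF1}
\nabla F=2n\nabla W+O(\delta).
\end{equation}

Let $X_J(\xi)=(X_J(\xi_1),\dots,X_J(\xi_L))$. By (a), (b) and (c),
\[
\int\big(X_J(x)-X_J(\xi_i)\big)\cdot\nabla(f_i\cdot\Psi_i)\,\rho_\xi=O(\delta^2|f_i|)=o(\delta^2).
\]
By \eqref{mi} and \eqref{sigma}, $M-L=-2\delta^2t^{-2L}(\cA+o(1))$, where $\cA=\cA(\theta)$. Therefore \eqref{star} and \eqref{dF} give, for $\xi=t\vartheta+O(\delta^{1/2})$,
\begin{equation}\label{dF2}
dF\big(X_J(\xi)\big)=-\delta^2\Big(2nL\alpha\cA\,t^{-2L}+t^2\tr\big(SJT(\vartheta)\big)+o(1)\Big).
\end{equation}
These estimates hold along every sequence of parameters, and hence uniformly.

\begin{proof}[\textbf{Proof of Theorem \ref{thm3}}]
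\textbf{Step 1: a neighbourhood.} Let $s$ be the sign of $\cA$, and put $q(\vartheta)=-s\tr(ST(\vartheta))$ on $\mathcal O$. By assumption $\max q>0$. Choose a regular value $q_0\in(0,\max q)$, and let $\mathcal O_0=\{q\ge q_0\}$. Put
\[
F_0(t,\vartheta)=n|\cA|\,t^{-2L}+\tfrac12t^2q(\vartheta).
\]
Fix $t_1<t_2$ such that, on $\mathcal O_0$, we have $\partial_tF_0<0$ at $t_1$ and $\partial_tF_0>0$ at $t_2$. In this notation \eqref{dF2} reads
\begin{equation}\label{dF3}
s\,dF\big(X_J(\xi)\big)=\delta^2\big(dF_0(\alpha t,\Omega\vartheta)+o(1)\big).
\end{equation}

In the coordinates $\xi_i=e^{\tau_i}\vartheta_i$ we have
\[
2W=\sum_{i<j}\log\big(2\cosh(\tau_i-\tau_j)-2\vartheta_i\cdot\vartheta_j\big).
\]
So at a balanced configuration the Hessian of $W$ is the direct sum of the Hessian of $E$ and the form $\sum_{i<j}(\tau_i-\tau_j)^2|\vartheta_i-\vartheta_j|^{-2}$. Since $\theta$ is non-degenerate, the kernel of $\nabla^2W(\vartheta)$ consists of dilations and rotations.

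Let $\mathcal N^+_\vartheta$ and $\mathcal N^-_\vartheta$ be the positive and negative spaces of $s\nabla^2W(\vartheta)$. In the resulting tubular coordinates define
\[
\mathcal B=\big\{t(\vartheta+\eta^++\eta^-):\ t\in[t_1,t_2],\ \vartheta\in\mathcal O_0,\ \eta^\pm\in\mathcal N^\pm_\vartheta,\ |\eta^\pm|\le\delta^{1/2}\big\}.
\]
Let $\mathcal B^-$ be the union of the faces $\{q=q_0\}$ and $\{|\eta^-|=\delta^{1/2}\}$.

\textbf{Step 2: a vector field on the boundary.} Choose $\alpha$ and $\Omega$, depending continuously on $(t,\vartheta)$, such that $(\alpha t,\Omega\vartheta)=-\nabla F_0$. For a small constant $\kappa>0$ put
\[
Z=X_J(\xi)+\kappa\,t\,(\eta^--\eta^+).
\]
With $\eta=\eta^++\eta^-$, the estimates \eqref{dF1} and \eqref{dF3} give
\[
s\,dF(Z)\le-\delta^2\big(|\nabla F_0|^2+o(1)\big)-c\kappa|\eta|^2+C\kappa\delta^2 .
\]
On the faces $t=t_1$, $t=t_2$ and $q=q_0$ we have $|\nabla F_0|\ge c$. On the other faces $|\eta|^2\ge\delta$. Hence $s\,dF(Z)<0$ on $\partial\mathcal B$, if first $\kappa$ and then $\delta$ are small.

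We have $X_J(\xi)=J\xi+O(\delta)$. The field $J\xi$ moves $(t,\vartheta)$ by $-\nabla F_0$ and preserves $|\eta^\pm|$. The second part of $Z$ fixes $(t,\vartheta)$, contracts $\eta^+$ and expands $\eta^-$. On the faces $|\eta^\pm|=\delta^{1/2}$ it does so with speed $\kappa\delta^{1/2}\gg\delta$. So $Z$ points strictly outward through the faces in $\mathcal B^-$, and strictly inward through the others.

\textbf{Step 3: a critical point.} We use Wa\.zewski's argument, see \cite{Co}. Suppose that $F$ has no critical point in $\mathcal B$. Join $Z$ to $-s\nabla F$ by a partition of unity and smooth the result. This gives a field on $\mathcal B$ with the same behaviour on the boundary, along which $sF$ decreases at a uniform rate. Every trajectory then leaves $\mathcal B$ through $\mathcal B^-$, and by transversality the exit time is continuous. So $\mathcal B^-$ is a deformation retract of $\mathcal B$.

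On the other hand, $(\mathcal B,\mathcal B^-)$ is homotopy equivalent to $(\mathcal D,\partial\mathcal D)$, where $\mathcal D$ is the disc bundle of $\mathcal N^-$ over $\mathcal O_0$. This is a nonempty compact manifold, so $H_*(\mathcal D,\partial\mathcal D;\mathbb Z_2)\ne0$. We have reached a contradiction.

Thus \eqref{Pdelta} has a solution $\rho_\xi$ with $\xi\in\mathcal B$ for every small $\delta$. By (a) and (b), the corresponding functions $u$ have all the stated properties.
\end{proof}

\section{Balanced configurations and the sharp criteria}\label{s6}

In this section we estimate $T$ and $\cA$ for all balanced configurations, and then examine two examples. Write $c_{ij}=\theta_i\cdot\theta_j$ and $d_{ij}=|\theta_i-\theta_j|^2=2(1-c_{ij})$. Summing \eqref{bal} over $i$ gives $\sum\theta_i=0$.

\begin{lem}\label{Tbound}
If $N\ge2$, every balanced configuration satisfies $T\le\frac L2I$. Consequently
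\begin{equation}\label{fan}
\tfrac L2(s_1+s_2)\le\tr(ST)\le\tfrac L2(s_{n-1}+s_n).
\end{equation}
\end{lem}

\begin{proof}
Let $e$ be a unit vector, and put $x_i=\theta_i\cdot e$ and $Y=\sum x_i^2$. Take the scalar product of \eqref{bal} with $x_ie$ and sum over $i$. This gives
\[
\sum_{i<j}\frac{(x_i-x_j)^2}{d_{ij}}=\frac N2Y .
\]
The Gram determinant of $e,\theta_i,\theta_j$ is nonnegative, which is the inequality
\[
(x_i-x_j)^2\le(1-c_{ij})(1+c_{ij}-2x_ix_j).
\]
We also have $\sum_{i<j}c_{ij}=-L/2$ and $2\sum_{i<j}x_ix_j=-Y$. Hence
\[
NY\le\frac{LN}2-\frac L2+Y,
\]
that is, $Y\le L/2$. The matrix $\frac2LT$ therefore lies between $0$ and $I$ and has trace $2$. This implies \eqref{fan}.
\end{proof}

\begin{lem}\label{sign}
Let $\theta$ be balanced. If $N\le3$ then $\cA(\theta)<0$. If $N+1>11n/3$ then $\cA(\theta)>0$.
\end{lem}

\begin{proof}
For $N=1$ and $N=2$, the condition $\sum\theta_i=0$ forces an antipodal pair and an equilateral triangle. Then $A_i=-\frac14$ and $A_i=-\frac13$ respectively.

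For $N=3$ it gives $d_{12}=d_{34}$, $d_{13}=d_{24}$ and $d_{14}=d_{23}$, so all the $A_i$ are equal. Adding \eqref{bal} for $i=1$ and $i=2$, we get
\[
2(\theta_1+\theta_2)\Big(\frac1{d_{13}}+\frac1{d_{14}}\Big)=\frac32(\theta_1+\theta_2).
\]
After relabelling, neither $\theta_2$ nor $\theta_3$ equals $-\theta_1$. So $d_{13}^{-1}+d_{14}^{-1}=\frac34$, and in the same way $d_{12}^{-1}+d_{14}^{-1}=\frac34$. Hence $A_1=-d_{14}^{-1}<0$.

For general $N$ let $w_i=2^N\mu_i=\prod_{j\ne i}(1-c_{ij})^{-1}$. Since $-\log(1-c)\le c/(1-c)$,
\[
A_i=\frac12\sum_{j\ne i}\frac{c_{ij}}{1-c_{ij}}\ge\frac12\log w_i .
\]
We have $w^2\log w\ge\log w$ for $w>0$, and $-\log(1-c)\ge c+\frac{c^2}2+\frac{c^3}3$ for $c<1$. It follows that
\[
2\cdot4^N\cA\ge\sum_i\log w_i\ge\sum_{i\ne j}\Big(c_{ij}+\frac{c_{ij}^2}2+\frac{c_{ij}^3}3\Big).
\]
Summing over all pairs, including $i=j$, we have
\[
\sum c_{ij}=0,\qquad \sum c_{ij}^2=\tr T^2\ge \frac{L^2}n,\qquad \sum c_{ij}^3=\Big|\sum_i\theta_i^{\otimes3}\Big|^2\ge0 .
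\]
Therefore $2\cdot4^N\cA\ge L\big(\frac L{2n}-\frac{11}6\big)$, which is positive for $L>11n/3$.
\end{proof}

\begin{lem}\label{examples}
The following configurations are balanced and non-degenerate.
\begin{itemize}
\item[(i)] The regular $L$-gon in a great circle. Here $A_i=N(N-4)/12$. For $N\ge2$, $T$ is $\frac L2$ times the projection on its plane.
\item[(ii)] For $N\le n$, the regular simplex centred at $0$ in a subspace of dimension $N$. Here $A_i=-N/(2L)$, and $T$ is $\frac LN$ times the projection on that subspace.
\end{itemize}
\end{lem}

\begin{proof}
In both cases \eqref{bal} follows from symmetry, and the formula for $T$ is immediate.

(i) We use the elementary identities
\[
\sum_{j=1}^{L-1}\frac1{\sin^2(\pi j/L)}=\frac{L^2-1}3,\qquad\sum_{j=1}^{L-1}\frac{\sin^2(\pi jl/L)}{\sin^2(\pi j/L)}=l(L-l)\quad(0\le l<L).
\]
The first gives the value of $A_i$. By reflection symmetry, the Hessian of $E$ splits into a part along the circle and one part for each normal direction. Along the circle it is $-\sum_{i<j}(\alpha_i-\alpha_j)^2/d_{ij}$, whose kernel is the rotation of the circle. In a normal direction it is
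\[
\sum_{i<j}\frac{(\beta_i-\beta_j)^2}{d_{ij}}-\frac N2\sum_i\beta_i^2 .
\]
On the $l$-th Fourier mode this form has the eigenvalue $\frac12\big(l(L-l)-N\big)$. It vanishes only for $l=1$ and $l=L-1$, and these modes are rotations.

(ii) All the $d_{ij}$ equal $d=2L/N$, which gives the value of $A_i$. For arbitrary points of the sphere, $\sum_{i<j}d_{ij}=L^2-|\sum\theta_i|^2$. Hence
\[
2E=\sum_{i<j}\Big(\log d_{ij}-\frac{d_{ij}}d\Big)-\frac1d\Big|\sum_i\theta_i\Big|^2+\frac{L^2}d .
\]
Each term has a maximum at the simplex. So a vector in the kernel of the Hessian preserves the centre of mass and all the $d_{ij}$ to first order. The vertices are affinely independent, so such a vector is an infinitesimal rotation.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm4}}]
Suppose that the spherical Harnack inequality fails. Then \eqref{nonsimple} holds along a subsequence, and Theorem \ref{thm2} gives a balanced configuration with $\cA\tr(ST)\le0$.

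If $N\le3$, Lemma \ref{sign} yields $\tr(ST)\ge0$. For $N=1$ we have $T=2\theta_1\otimes\theta_1$, so $s_n\ge0$. For $N=2,3$ we get $s_{n-1}+s_n\ge0$ from \eqref{fan}. If $N+1>11n/3$, the same lemma yields $\tr(ST)\le0$, and then $s_1+s_2\le0$ by \eqref{fan}. This proves all the exclusion statements.

For existence we apply Theorem \ref{thm3} to the configurations of Lemma \ref{examples}.
\begin{itemize}
\item In case (i) we take the antipodal pair along an eigenvector of $s_n$.
\item In case (ii) we take the polygon in a plane spanned by eigenvectors of $s_{n-1}$ and $s_n$.
\item In case (iii) the polygon has $\cA>0$, and we place it in a plane spanned by eigenvectors of $s_1$ and $s_2$.
\item In case (iv) we place the simplex in the span of eigenvectors of the $N$ largest eigenvalues.
\end{itemize}
In each case $\cA\tr(ST)<0$.

Finally, let $5\le N\le n$ and $S\ne0$. If $s_1+s_2<0$, then (iii) applies. Otherwise $s_2\ge|s_1|$ and $s_n>0$. The sum of the $N$ largest eigenvalues is then positive, and the first part of (iv) applies.
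\end{proof}

\end{document}
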